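\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{eexample}[theorem]{Example}
\newenvironment{example}{\begin{eexample}\rm}{\end{eexample}}
\newenvironment{proof}{\begin{trivlist}\item[]{\sc Proof:}\quad}%
  {\hfill$\square$\end{trivlist}}

\title{Natural pattern classes and ultimate periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atkinson, Murphy and Ru\v skuc showed that a finitely based pattern class
defined by a permutation of the natural numbers is either sum-complete apart
from a finite initial summand, or has a unique defining permutation, which is
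ultimately periodic. A short proof of their theorem is given. Periodicity is
obtained by shortening a single path by two steps, with no use of encodings,
automata or the Erd\H os--Szekeres theorem.
\end{abstract}

\section{Introduction}\label{intro}

The finite patterns that occur in a permutation of $\Nat=\{1,2,\ldots\}$ form
what Atkinson, Murphy and Ru\v skuc \cite{AMR} call a \emph{natural class}.
Their main theorem describes the structure of such a class when it has a finite
basis. Natural classes are also treated in Murphy's thesis \cite{Murphy}, which
we have not been able to consult, and bijections with more general domains were
studied by Huczynska and Ru\v skuc \cite{HR}. The only proof of the theorem
known to us is the one in \cite{AMR}.

Most of that proof concerns periodicity. The permutation is cut into a staircase
of blocks, two families of initial parts are shown to embed uniquely, and the
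sizes of the blocks are bounded by the Erd\H os--Szekeres theorem. The class is
then encoded as a language, regular by a theorem of \cite{AAR}. An analysis of
its automaton gives a periodic code, which finally has to be decoded.

Here these stages are replaced by one construction. We thin out the beginning of
the permutation until only a path joins it to the tail, and make the path two
steps shorter. This creates no forbidden pattern, so the result embeds in the
original permutation. The embedding draws the tail towards the origin, and a
count shows that it is eventually a translation. The only outside result needed
for the theorem is K\H onig's lemma.

Several ideas are retained from \cite{AMR}, although everything is proved
afresh. These are the use of the final components of the basis elements, the
fact that their copies are confined to an initial segment and pin the
permutation down, and the resulting division into two cases. Our treatment of
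the first, easy, case is close to theirs. The path we shorten is an increasing
oscillation, a standard object (see \cite{BRV}) which appears in \cite{AMR} as
the sequences $U(r)$ and $V(r)$. Our notion of depth is a directed variant of
distance in an incomparability graph, for which see Pouzet and Zaguia \cite{PZ}.
What we believe to be new is the shortening argument of Lemma~\ref{shortcut} and
the deduction of periodicity from it.

Section~\ref{depth} introduces depth and its elementary properties,
Section~\ref{char} states and proves the theorem, and Section~\ref{infinite}
comments on its hypothesis. First we fix terminology.

A \emph{diagram} is a subset of $\Nat\times\Nat$ with at most one point in each
row and each column. A permutation $\pi$, finite or infinite, is identified with
the diagram of points $(i,\pi(i))$; the empty permutation is allowed. An
\emph{embedding} of one diagram in another is a map that preserves the relations
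``to the left of'' and ``below'', and its image is a \emph{copy} of its domain.
We write $\Sub(\sigma)$ for the set of finite permutations that embed in the
diagram $\sigma$. Thus the natural classes are the sets $\Sub(\pi)$ with $\pi$ a
permutation of $\Nat$.

A set $X$ of finite permutations is \emph{closed} if $\Sub(\xi)\subseteq X$
whenever $\xi\in X$. Its \emph{basis} $B$ consists of the finite permutations
outside $X$ that are minimal under embedding. Then $X=\A(B)$, where $\A(Y)$
denotes the set of finite permutations containing no copy of a member of $Y$.

For points $p,q$ we write $p<q$ if $q$ is both to the right of and above $p$.
For sets of points, $L<U$ means that $p<q$ for all $p\in L$ and $q\in U$. If
$L<U$ and these sets are copies of finite permutations $\alpha$ and $\beta$,
then $L\cup U$ is a copy of a permutation called the \emph{sum}
$\alpha\oplus\beta$. A non-empty finite permutation is \emph{indecomposable} if
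it is not a sum of two non-empty ones. Each non-empty finite permutation is
uniquely a sum of indecomposables, the last of which is its \emph{final
component}. Note that if $L<U$ and $U\neq\emptyset$ then the final component of
$L\cup U$ lies in $U$. We put
$Y\oplus Z=\{\alpha\oplus\beta\mid\alpha\in Y,\ \beta\in Z\}$, and call $Y$
\emph{sum-complete} if $Y\oplus Y\subseteq Y$.

\section{Natural classes and depth}\label{depth}

From now on $X$ is a natural class with finite basis $B$, and $\pi$ is any
permutation of $\Nat$ with $\Sub(\pi)=X$. Let $b$ be an upper bound for the
lengths of the members of $B$, and let $C$ be the set of their final components.
Then $\A(C)\subseteq X$, and $\A(C)$ is sum-complete because the members of $C$
are indecomposable.

Let $\sigma$ be a diagram. A point of $\sigma$ is \emph{marked} if it belongs to
a copy in $\sigma$ of a member of $C$. We allow a \emph{step} from a point $p$
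to any other point of $\sigma$ that is to the left of $p$ or below $p$; that is,
to any $q\neq p$ with $p\not<q$. The \emph{depth} $d_\sigma(q)$ is the least
number of steps in which $q$ can be reached from a marked point, and is $\infty$
if $q$ cannot be reached. We abbreviate $d_\pi$ to $d$ and put
\[
\pi_r=\{p\in\pi\mid d(p)\leq r\}\qquad(r=0,1,2,\ldots).
\]
Two facts will be used repeatedly.
\begin{itemize}
\item[(D1)] If $d(p)$ is finite and $d(q)\geq d(p)+2$, then $p<q$.
\item[(D2)] If $e:\sigma\to\tau$ is an embedding, then
$d_\tau(e(p))\leq d_\sigma(p)$ for all $p\in\sigma$.
\end{itemize}
The first holds because there can be no step from $p$ to $q$, and the second
because embeddings preserve both marked points and steps.

\begin{example}
The only copy of $2341$ in $2\;3\;5\;1\;7\;4\;9\;6\;11\;8\cdots$ consists of the
first four points. If just these points are marked, the depths from left to
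right are $0,0,0,0,2,1,4,3,6,5,\ldots$.
\end{example}

\begin{lemma}\label{finite}
Each set $\pi_r$ is finite.
\end{lemma}
\begin{proof}
Only finitely many steps leave any point of $\pi$, so it is enough to show that
each $\gamma\in C$ has finitely many copies in $\pi$. Take a basis element
$\alpha\oplus\gamma$. By minimality $\alpha\in X$, so $\pi$ contains a copy $L$
of $\alpha$. The set $F$ of points at most one step from $L$ is finite, and
$L<\pi\setminus F$. As $\alpha\oplus\gamma\notin X$, every copy of $\gamma$
meets $F$.

Within a copy of $\gamma$ every point can be reached from any given one, for
otherwise the reachable points and the remaining points would express $\gamma$
as a sum. Hence all copies of $\gamma$ lie in the finite set of points at most
$b$ steps from $F$.
\end{proof}

This finiteness permits a standard compactness argument.

\begin{lemma}\label{compact}
Let $\sigma$ be an infinite diagram all of whose points have finite depth. If
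$\Sub(\sigma)\subseteq X$, then $\sigma$ embeds in $\pi$.
\end{lemma}
\begin{proof}
List the points of $\sigma$ as $p_1,p_2,\ldots$, and let $E_n$ be the set of
embeddings $e:\{p_1,\ldots,p_n\}\to\pi$ with $d(e(p_i))\leq d_\sigma(p_i)$ for
all $i\leq n$. By Lemma~\ref{finite}, $E_n$ is finite.

For each $i\leq n$ choose a shortest path of steps from a marked point of
$\sigma$ to $p_i$, and a copy of a member of $C$ containing that marked point.
The union of these paths and copies is a finite subset of $\sigma$, so it embeds
in $\pi$. By (D2) this embedding restricts to a member of $E_n$. Thus every
$E_n$ is non-empty. Since members of $E_{n+1}$ restrict to members of $E_n$,
K\H onig's lemma provides embeddings $e_n\in E_n$, each extending the one
before. Their union embeds $\sigma$ in $\pi$.
\end{proof}

\section{The structure of finitely based natural classes}\label{char}

We can now prove the main result of \cite{AMR}.

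\begin{theorem}[Atkinson, Murphy and Ru\v skuc]\label{main}
Every finitely based natural class $X$ satisfies at least one of the following.
\begin{enumerate}
\item $X=\Sub(\gamma)\oplus S$ for some finite permutation $\gamma$ and some
sum-complete closed set $S$. The set $S$ is determined by $X$: it is $\A(C)$.
\item Exactly one permutation $\pi$ of $\Nat$ has $\Sub(\pi)=X$, and there are
integers $N$ and $P>0$ with $\pi(n+P)=\pi(n)+P$ whenever $n\geq N$.
\end{enumerate}
\end{theorem}

The first alternative arises when some point cannot be reached.

\begin{lemma}\label{first}
If $\pi$ has a point of infinite depth, then $X=\Sub(\gamma)\oplus\A(C)$ for
some finite permutation $\gamma$.
\end{lemma}
\begin{proof}
Let $L$ and $U$ be the sets of points of finite and infinite depth. By (D1),
$L<U$. As $U$ is non-empty, $L$ is a copy of a finite permutation $\gamma\in X$.
No point of $U$ is marked, so $X\subseteq\Sub(\gamma)\oplus\A(C)$.

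Conversely, let $\theta\in\A(C)$. A copy of a basis element in
$\gamma\oplus\theta$ cannot lie wholly in $\gamma$. Nor can it meet $\theta$,
since its final component would then lie in $\theta$. So
$\gamma\oplus\theta\in X$, and the reverse inclusion follows as $X$ is closed.
\end{proof}

\begin{proposition}\label{S}
If $X=\Sub(\gamma)\oplus S$, with $\gamma$ finite and $S$ closed and
sum-complete, then $S=\A(C)$.
\end{proposition}
\begin{proof}
Both sets contain the empty permutation. Let $\theta$ be non-empty and write
$\theta^n$ for the sum of $n$ copies of $\theta$. If $\theta\in S$ then every
$\theta^n$ embeds in $\pi$. As $\pi_0$ is finite, some copy of $\theta$ in $\pi$
misses $\pi_0$, and so $\theta\in\A(C)$. If $\theta\in\A(C)$ then
$\theta^{|\gamma|+1}$ lies in $X$, and hence equals $\gamma'\oplus\tau$ with
$|\gamma'|\leq|\gamma|$ and $\tau\in S$. Its last summand $\theta$ lies within
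$\tau$, and so $\theta\in S$.
\end{proof}

For the rest of the proof suppose that $X$ is not of the form in
Proposition~\ref{S}. By Lemma~\ref{first}, whichever $\pi$ is chosen to
represent $X$, all its points have finite depth.

\begin{lemma}\label{unique}
If $\rho$ is a permutation of $\Nat$ with $\Sub(\rho)=X$, then $\rho=\pi$.
\end{lemma}
\begin{proof}
Lemma~\ref{compact} gives embeddings $f:\pi\to\rho$ and $g:\rho\to\pi$. By (D2),
$gf$ maps each finite set $\pi_r$ into itself. It preserves the left-to-right
order, so it fixes $\pi_r$ pointwise. Hence $gf$ is the identity and $g$ is a
bijection. Therefore $g$ preserves the rank of each point from the left and from
the bottom, and in a permutation of $\Nat$ these ranks are its coordinates.
\end{proof}

The next lemma contains the construction described in the introduction.

\begin{lemma}\label{shortcut}
There are a cofinite subset $T$ of $\pi$ and an embedding $e:T\to\pi$ such that
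$d(e(t))\leq d(t)$ for all $t\in T$, with strict inequality for infinitely
many $t$.
\end{lemma}
\begin{proof}
(I) \emph{A path.}
By Lemma~\ref{finite} there are finitely many points of each depth, and so the
depths are unbounded. Every point of depth $i+1$ is one step from a point of
depth $i$. K\H onig's lemma therefore gives a path of steps
$x_0,x_1,x_2,\ldots$ with $d(x_i)=i$. By (D1), $x_i<x_j$ whenever $j\geq i+2$.

If $x_{i+1}$ is to the left of $x_i$, it is also to the left of $x_{i+2}$, so
the step from $x_{i+1}$ to $x_{i+2}$ must go south-east. Similarly, if $x_{i+1}$
is below $x_i$, the next step must go north-west. Thus from $x_1$ onwards the
steps alternate between these two directions, and $x_i\mapsto x_{i+2}$
$(i\geq1)$ is an embedding. We assume that $x_2$ is north-west of $x_1$, as in
Figure~\ref{path}; otherwise exchange the roles of rows and columns in what
follows.

\begin{figure}[ht]
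\begin{center}
\begin{picture}(150,145)(0,5)
\put(30,15){\circle*{4}}    \put(34,9){$x_1$}
\put(15,45){\circle{4}}     \put(0,41){$x_2$}
\put(60,30){\circle{4}}     \put(64,24){$x_3$}
\put(45,75){\circle{4}}     \put(49,77){$x_4$}
\put(90,60){\circle*{4}}    \put(94,54){$x_5$}
\put(75,105){\circle*{4}}   \put(60,108){$x_6$}
\put(120,90){\circle*{4}}   \put(124,84){$x_7$}
\put(105,135){\circle*{4}}  \put(90,138){$x_8$}
\put(15,75){\circle*{4}}    \put(5,79){$y$}
\multiput(15,50)(0,4){6}{\circle*{1}}
\multiput(20,75)(4,0){6}{\circle*{1}}
\multiput(130,122)(5,5){3}{\circle*{1}}
\end{picture}
\caption{The three hollow points are replaced by the single point $y$.}
\label{path}
\end{center}
\end{figure}

(II) \emph{Shortening the path.}
Let $y$ be the point in the column of $x_2$ and the row of $x_4$, and put
\[
H=\pi_0\cup\{x_1\},\qquad R=H\cup\{y,x_5,x_6,\ldots\}.
\]
All of $H$ is below $x_2$, and $y$ is directly above $x_2$, so $y$ is placed
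relative to $H$ just as $x_2$ is. All of $x_5,x_6,\ldots$ are to the right of
$x_4$, and $y$ is directly to the left of $x_4$, so $y$ is placed relative to
these points just as $x_4$ is. Also $H<\{x_3,x_4,\ldots\}$ by (D1). Together
with (I), this shows that fixing $H$ and sending
\[
x_2,x_3,x_4,\ldots\quad\mbox{to}\quad y,x_5,x_6,\ldots
\]
defines an embedding. So $R$ is a copy of a subset of $\pi$, and
$x_0,x_1,y,x_5,x_6,\ldots$ is a path of steps. Now restore the tail of $\pi$ by
setting
\[
T=\{t\in\pi\mid d(t)\geq b+5\},\qquad\sigma=R\cup T.
\]
The set $T$ is cofinite in $\pi$, and $\sigma$ is a diagram because it contains
neither $x_2$ nor $x_4$.

(III) \emph{No basis element is created.}
Suppose that $Q\subseteq\sigma$ is a copy of a member of $B$. Since $R$ embeds
in $\pi$, the set $Q$ meets $T$, and so has fewer than $b$ points outside $T$.
Hence for some $j\in\{5,\ldots,b+4\}$ no point $q\in Q\cap\pi$ has $d(q)=j$. The
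set $U=\{q\in Q\cap\pi\mid d(q)>j\}$ is non-empty, and $Q\setminus U<U$ by (D1);
for the point $y$ this follows from $\{x_4\}<U$. So the final component of $Q$
lies in $U$. It is then a copy in $\pi$ of a member of $C$, and its points have
depth $0$, a contradiction. Thus $\Sub(\sigma)\subseteq X$.

(IV) \emph{Comparing depths.}
The point $x_0$ is marked in $\sigma$, because $\pi_0\subseteq\sigma$. The
shortened path gives
\[
d_\sigma(x_i)\leq i-2\qquad(i\geq5).
\]
Every point of $\sigma$ is to the left of some such $x_i$, and so has finite
depth in $\sigma$. Let $t\in T$ and $r=d(t)$. We have $t<x_{r+2}$ by (D1), while
$x_{r+1}\not<x_{r+2}$. Hence $x_{r+1}\not<t$, and
\[
d_\sigma(t)\leq d_\sigma(x_{r+1})+1\leq r.
\]
By Lemma~\ref{compact} there is an embedding $e:\sigma\to\pi$. By (D2) it
satisfies $d(e(t))\leq d(t)$ on $T$, and the inequality is strict at each $x_i$
with $i\geq b+5$.
\end{proof}

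It remains to deduce that $\pi$ is ultimately periodic. Take $T$ and $e$ from
Lemma~\ref{shortcut}, and let $k=|\pi\setminus T|$. For every $r$, the map $e$
sends $\pi_r\cap T$ injectively into the finite set $\pi_r$, so at most $k$
points of $\pi_r$ lie outside $e(T)$. The sets $\pi_r$ increase and exhaust
$\pi$, and therefore
\[
k'=|\pi\setminus e(T)|\leq k.
\]
Put $P=k-k'\geq0$. For all large $n$, the point $(n,\pi(n))$ is the $(n-k)$th
point of $T$ from the left and the $(\pi(n)-k)$th from the bottom. Its image has
the same ranks in $e(T)$, which is $\pi$ with $k'$ points removed. So, for all
large $n$,
\[
e(n,\pi(n))=(n-P,\ \pi(n)-P).
\]
This is a point of $\pi$, so $\pi(n-P)=\pi(n)-P$. Finally, $P\neq0$ because $e$
moves infinitely many points. This completes the proof of
Theorem~\ref{main}.\hfill$\square$

\medskip

The proof in \cite{AMR} also yields the following enumerative statement. Once
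periodicity is known it is a special case of the results on bounded classes in
\cite{AAR}. We include a direct argument, which uses only the facts that regular
languages are closed under Boolean operations and have rational generating
functions.

\begin{corollary}
In the second alternative of Theorem~\ref{main}, the generating function of $X$
is rational.
\end{corollary}
\begin{proof}
By periodicity $|\pi(n)-n|$ is bounded. So, for some $K$, no term of $\pi$ has
more than $K$ smaller successors or more than $K$ larger predecessors. Every
$\xi\in X$ inherits this property, and $\xi(i)-i$ is the difference of these two
counts. We may therefore encode $\xi$ by the word with letters $w_i=\xi(i)-i$ in
$\{-K,\ldots,K\}$.

A word $w_1\cdots w_n$ fails to encode a member of $X$ precisely when the
sequence $(i+w_i)$ leaves $\{1,\ldots,n\}$, repeats a value, or contains a copy
of a member of $B$. The first condition depends only on the first $K$ and last
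$K$ letters. For $i<j$, the comparison of $i+w_i$ with $j+w_j$ depends only on
$w_i$, $w_j$ and $\min(j-i,2K+1)$. So a non-deterministic finite automaton can
detect the other two conditions by guessing at most $\max(b,2)$ positions and
storing their letters and truncated distances. The codes of the members of $X$
thus form a regular language.
\end{proof}

\section{The role of the finite basis}\label{infinite}

The finiteness of $B$ enters the proof of Theorem~\ref{main} twice. In
Lemma~\ref{finite} it confines the marked points to a finite set. In part (III)
of Lemma~\ref{shortcut} it ensures that a basis element reaching the tail must
skip one of the depths along the bare stretch of path. Examples in
\cite[Section~4]{AMR} show that the theorem fails without this hypothesis, and
also that an ultimately periodic permutation may define a class with an infinite
basis.

\end{document}
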